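\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathsf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Mf}{\mathcal{M}_{\mathrm{f}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\etac}{\eta_{\mathrm{c}}}

\begin{document}

\title[A short proof of the density dichotomy]{A short proof of the density
dichotomy and the optimal local H\"older index for superprocesses with
$(1+\beta)$-branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider super-$\alpha$-stable motion in $\R^d$ with branching of index
$1+\beta\in(1,2)$, where $d<\alpha/\beta$. Fleischmann, Mytnik and Wachtel
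proved that its density at a fixed time has optimal local H\"older index
$\frac{\alpha}{1+\beta}-1$ when $d=1$ and $\alpha>1+\beta$, and is locally
unbounded in all other cases. We give a short proof of the whole theorem,
including the failure of H\"older continuity at the critical index. All parts
rest on one first moment bound for the Fourier transform of the process.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Background and purpose}

Let $0<\alpha\le2$, $0<\beta<1$, $a\in\R$ and $b>0$. The
$(\alpha,d,\beta)$-\emph{superprocess} $X=\{X_t:t\ge0\}$ is the branching
Markov process, with values in the finite measures on $\R^d$, whose
log-Laplace equation is
\begin{equation}\label{logLap}
\frac{d}{dt}u=\Delta_\alpha u+au-bu^{1+\beta},
\qquad \Delta_\alpha:=-(-\Delta)^{\alpha/2}.
\end{equation}
For $d<\alpha/\beta$, its state at a fixed positive time almost surely has a
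density (Fleischmann \cite{F88}). Mytnik and Perkins \cite{MP03} showed, for
$\alpha=2$ and $a=0$, that this density is continuous in dimension one and
locally unbounded in higher dimensions. Fleischmann, Mytnik and Wachtel
\cite{FMW10} established the dichotomy for every $\alpha$ and found the optimal
local H\"older index in the continuous case. Their methods were later applied
to the index at a given point \cite{FMW11} and to the multifractal spectrum
\cite{MW15}; see also the survey \cite{MW16}. Yang and Zhou \cite{YZ17}
extended H\"older continuity at fixed times to a class of stochastic heat
equations with stable noise.

The theorem of \cite{FMW10} has three parts, and each has its own proof there.
For H\"older continuity, increments of the density are represented by
time-changed stable processes, whose clocks and jumps are then controlled well
enough to apply exponential tail bounds. Unboundedness comes from an analysis
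of \eqref{logLap} after a big jump. Optimality is the longest part, because one
must show that the effect of a big jump on an increment is not cancelled by the
other jumps. We know of no shorter proof in the later literature; for the
optimal local index, the survey \cite{MW16} refers back to \cite{FMW10}.

Our \emph{purpose} is to derive all three parts from one elementary estimate,
Lemma~\ref{L.Fourier} below.

\subsection{Statement of results}

The space $\Mf$ of finite measures on $\R^d$ carries the weak topology. For
$\nu\in\Mf$ put $|\nu|:=\nu(\R^d)$ and
$\langle\nu,\varphi\rangle:=\int\varphi\,d\nu$. By $\|f\|_U$ we mean the
Lebesgue essential supremum of $|f|$ on $U$. The following statement is
Theorem~1.2 of \cite{FMW10}.

\begin{theorem}[Dichotomy and optimal index]\label{T}
Let $d<\alpha/\beta$, $t>0$ and $X_0=\mu\in\Mf$, and put
$\etac:=\frac{\alpha}{1+\beta}-1$. Each of the following holds with
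probability one.
\begin{enumerate}
\item[(a)] \textup{(Local H\"older continuity).} When $d=1$ and
$\alpha>1+\beta$, the measure $X_t$ has a continuous density $\tilde X_t$, and
for all $\eta<\etac$ and all compact $K\subset\R$,
\[
\sup_{x_1,x_2\in K,\ x_1\ne x_2}
\frac{|\tilde X_t(x_1)-\tilde X_t(x_2)|}{|x_1-x_2|^\eta}<\infty .
\]
\item[(b)] \textup{(Optimal local H\"older index).} When $d=1$ and
$\alpha>1+\beta$, for all $\eta\ge\etac$ and all open $U\subseteq\R$ with
$X_t(U)>0$,
\[
\sup_{x_1,x_2\in U,\ x_1\ne x_2}
\frac{|\tilde X_t(x_1)-\tilde X_t(x_2)|}{|x_1-x_2|^\eta}=\infty .
\]
\item[(c)] \textup{(Local unboundedness).} When $d>1$ or $\alpha\le1+\beta$,
every density $f$ of $X_t$ satisfies $\|f\|_U=\infty$ for all open
$U\subseteq\R^d$ with $X_t(U)>0$.
\end{enumerate}
\end{theorem}

\begin{remark}[Global H\"older continuity]\label{R.global}
The proof gives slightly more than (a). For $0\le\eta<\etac$ one may replace
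$K$ by $\R$, and the resulting supremum has finite expectation.
\end{remark}

Throughout, $t>0$ is fixed and
\[
\kappa:=1+\beta\in(1,2).
\]

\subsection{Discussion of the method}

The Fourier mode of $X$ at frequency $\xi$ is damped at rate $|\xi|^\alpha$ and
is driven by jumps of stable index $\kappa$. We show that its first absolute
moment is therefore of order at most $|\xi|^{-\alpha/\kappa}$. In dimension
one, $|\xi|^{\eta-\alpha/\kappa}$ is integrable at infinity exactly when
$\eta<\etac$. Fourier inversion then gives (a).

For (b) and (c) we integrate $X_t$ against a function of mean zero, located at
$y$, of width $(t-s)^{1/\alpha}$ and height $(t-s)^{-1/\kappa}$. Call the
result $W(s,y)$. Both (b) and (c) follow if $W$ is unbounded. The main step is
to consider first the conditional mean $V(s,y)$ of $W(s,y)$ given the past up
to time $s$. A big jump of $X$ at $(s,y)$ is a big jump of $V(\cdot,y)$, so $V$
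is large either just before time $s$ or at time $s$. Thus \emph{the question of
cancellation does not arise}. The same Fourier estimate bounds the conditional
mean of $|W-V|$, and a maximal inequality carries unboundedness over from $V$
to $W$.

In particular, we need no time change, no tail bounds for stable processes, no
estimates on increments of the stable kernel, no continuity criterion for
random fields, and no analysis of \eqref{logLap}.

Several ingredients are borrowed. The insight that big jumps shortly before
time $t$ cause the irregularity comes from \cite{MP03}, Le Gall and Mytnik
\cite{LM05}, and \cite{FMW10}. Our Lemma~\ref{L.jumps} is a weaker form of
Lemma~4.3 of \cite{FMW10}, and we prove it directly. Bounding small jumps in
$L^2$ and large jumps in $L^1$ is standard. So is the mode-by-mode study of
stochastic heat equations; see Walsh \cite{W86} and, for L\'evy noise, Chong,
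Dalang and Humeau \cite{CDH19}. Testing against rescaled functions of mean zero
is the easy half of the wavelet description of H\"older spaces (Meyer
\cite{M92}); wavelet coefficients are used for L\'evy noise by Aziznejad and
Fageot \cite{AF20}, among others. Our maximal inequality is proved like the
classical one of Ottaviani. What appears to be new is that first moments of
Fourier modes already reach $\etac$, and that passing through $V$ settles (b)
and (c) together.

\subsection{Martingale description of $X$}\label{SS.mart}

We use only the following basic description of the process, which is valid in
every dimension and makes no reference to densities. See Dawson
\cite[Section~6.1]{D93} and El Karoui and Roelly
\cite[Th\'eor\`eme~7]{EKR91}.

The process $X$ is time-homogeneous Markov with respect to its usual filtration
$(\F_s)$, and its paths are c\`adl\`ag in $\Mf$. Writing $\E_\nu$ for
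expectation when $X_0=\nu$, we have $\E_\nu|X_s|=e^{as}|\nu|$. Every jump has
the form $X_s-X_{s-}=r\delta_y$ with $r>0$. The point measure $N$ of these
triples $(s,y,r)$ has compensator
\begin{equation}\label{comp}
\Lambda(d(s,y,r))=\varrho\,ds\,X_s(dy)\,r^{-1-\kappa}\,dr,
\qquad \varrho:=\frac{b\beta(1+\beta)}{\Gamma(1-\beta)} .
\end{equation}
Put $\tilde N:=N-\Lambda$. If $\varphi$ is bounded and has bounded continuous
derivatives up to order two, then for $u\ge0$,
\begin{equation}\label{mart}
\langle X_u,\varphi\rangle=\langle X_0,\varphi\rangle
+\int_0^u ds\,\langle X_s,\Delta_\alpha\varphi+a\varphi\rangle
+\int_{(0,u]\times\R^d\times\R_+}\tilde N(d(s,y,r))\,r\varphi(y).
\end{equation}
By linearity, $\varphi$ may be complex valued.

From stochastic calculus \cite[Section~II.1]{JS03} we need the identity
$\E\int H\,dN=\E\int H\,d\Lambda$ for predictable $H\ge0$, and the bounds
\begin{equation}\label{L1L2}
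\E\Bigl|\int H\,d\tilde N\Bigr|^2\le\E\int|H|^2\,d\Lambda,
\qquad
\E\Bigl|\int H\,d\tilde N\Bigr|\le2\,\E\int|H|\,d\Lambda ,
\end{equation}
each valid for predictable $H$ for which its right-hand side is finite.

\subsection{Organization of the paper}

Section~\ref{S.tools} contains the Fourier estimate and the lemma on big jumps.
Parts (a), (c) and (b) of Theorem~\ref{T} are proved in Sections~\ref{S.a},
\ref{S.c} and \ref{S.b}, respectively.

\section{Auxiliary tools}\label{S.tools}

Constants called $C$ may vary between occurrences. They depend only on
$\alpha,\beta,d,a,b,t$ and on the function $\psi$ fixed in Section~\ref{S.c}.
The symbols $\Prob$ and $\E$ without a subscript refer to $X_0=\mu$.

\subsection{An upper bound for the Fourier modes}

For $\xi\in\R^d$ put $e_\xi(x):=e^{i\xi\cdot x}$ and
$\hat\nu(\xi):=\langle\nu,e_\xi\rangle$. Let $S^\alpha$ be the semigroup
generated by $\Delta_\alpha$, and $p^\alpha$ its kernel. Then
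$\Delta_\alpha e_\xi=-|\xi|^\alpha e_\xi$ and
$S^\alpha_ue_\xi=e^{-u|\xi|^\alpha}e_\xi$.

\begin{lemma}[First moment of a Fourier mode]\label{L.Fourier}
For all $\nu\in\Mf$, $u\in(0,t]$ and $\xi\in\R^d$,
\[
\E_\nu\bigl|\hat X_u(\xi)-e^{(a-|\xi|^\alpha)u}\,\hat\nu(\xi)\bigr|
\le C\bigl(|\nu|\min\{u,|\xi|^{-\alpha}\}\bigr)^{1/\kappa}.
\]
\end{lemma}

\begin{proof}
We may assume $\nu\ne0$. Put $\theta:=a-|\xi|^\alpha$ and
$R:=(|\nu|\min\{u,|\xi|^{-\alpha}\})^{1/\kappa}$. With $\varphi=e_\xi$, the
drift in \eqref{mart} is $\theta\hat X_s(\xi)\,ds$. Integration by parts for
$e^{-\theta s}\hat X_s(\xi)$ therefore gives
\[
\hat X_u(\xi)-e^{\theta u}\hat\nu(\xi)
=\int_{(0,u]\times\R^d\times\R_+}\tilde N(d(s,y,r))\,
r\,e^{\theta(u-s)}e_\xi(y)=J_{\le}+J_{>},
\]
where $J_\le$ and $J_>$ are the integrals over $\{r\le R\}$ and $\{r>R\}$. For
$j=1,2$,
\[
\int_0^u ds\,e^{j\theta(u-s)}\,\E_\nu|X_s|
\le e^{2|a|t}\,|\nu|\int_0^u ds\,e^{-|\xi|^\alpha(u-s)}
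\le e^{2|a|t}R^\kappa .
\]
Since $|e_\xi|=1$ and $1<\kappa<2$, it follows from \eqref{comp} and
\eqref{L1L2} that
\[
\E_\nu|J_\le|^2\le CR^\kappa\int_0^R dr\,r^{1-\kappa}\le CR^2,
\qquad
\E_\nu|J_>|\le CR^\kappa\int_R^\infty dr\,r^{-\kappa}\le CR .
\]
Hence $\E_\nu|J_\le+J_>|\le CR$.
\end{proof}

\subsection{Jumps shortly before time $t$}

\begin{lemma}[Big jumps]\label{L.jumps}
Let $B\subset\R^d$ be an open ball and $s_0\in(0,t)$. Almost surely on
$\{X_t(B)>0\}$, the ratio $r/(t-s)^{1/\kappa}$ is unbounded over the atoms
$(s,y,r)$ of $N$ with $s\in(s_0,t)$ and $y\in B$.
\end{lemma}

\begin{proof}
Fix an integer $L\ge1$ and put
\[
Q:=\{(s,y,r):\ s_0<s<t,\ y\in B,\ r>L(t-s)^{1/\kappa}\}.
\]
It suffices to show that $N(Q)\ge1$ a.s.\ on $\{X_t(B)>0\}$. The total mass
process is c\`adl\`ag, so the times of atoms in $Q$ can accumulate only at $t$.
Let $\sigma$ be the first of these times, with $\sigma:=t$ if $N(Q)=0$. This is
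a stopping time, and $Q$ contains at most one atom with $s\le\sigma$. By
\eqref{comp},
\[
1\ge\E\,N(Q\cap\{s\le\sigma\})
=\frac{\varrho}{\kappa L^\kappa}\,
\E\int_{s_0}^\sigma ds\,\frac{X_s(B)}{t-s}.
\]
Thus the last integral is a.s.\ finite. Since $\Lambda$ gives no mass to
$\{s=t\}$, we have $X_{t-}=X_t$ a.s. As $B$ is open, this implies
$\liminf_{s\uparrow t}X_s(B)\ge X_t(B)$. So the integral diverges a.s.\ on
$\{\sigma=t,\ X_t(B)>0\}$, and this event must be null.
\end{proof}

\section{Local H\"older continuity: Proof of Theorem \ref{T}(a)}\label{S.a}

Let $d=1$ and $\alpha>\kappa$, so that $\etac=\alpha/\kappa-1\in(0,1)$. By
Lemma~\ref{L.Fourier},
\[
\E|\hat X_t(\xi)|\le|\mu|\,e^{(a-|\xi|^\alpha)t}
+C|\mu|^{1/\kappa}\min\{t^{1/\kappa},|\xi|^{-\alpha/\kappa}\}.
\]
If $0\le\eta<\etac$, then $\eta-\alpha/\kappa<-1$, and therefore
\begin{equation}\label{weighted}
\E\int_\R d\xi\,(1+|\xi|^\eta)\,|\hat X_t(\xi)|<\infty .
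\end{equation}
In particular, $\hat X_t$ is a.s.\ integrable. By Fourier inversion, $X_t$ then
has the bounded continuous density
\[
\tilde X_t(x):=\frac1{2\pi}\int_\R d\xi\,e^{-i\xi x}\hat X_t(\xi).
\]
From $|e^{-i\xi x_1}-e^{-i\xi x_2}|\le2|\xi|^\eta|x_1-x_2|^\eta$ we obtain
\[
\sup_{x_1\ne x_2}\frac{|\tilde X_t(x_1)-\tilde X_t(x_2)|}{|x_1-x_2|^\eta}
\le\frac1\pi\int_\R d\xi\,|\xi|^\eta\,|\hat X_t(\xi)| ,
\]
and the right-hand side has finite mean by \eqref{weighted}. Apply this along a
sequence $\eta\uparrow\etac$. On a compact set, the bound for one index implies
the bound for all smaller ones. This proves (a) and Remark~\ref{R.global}.
\qed

\section{Local unboundedness: Proof of Theorem \ref{T}(c)}\label{S.c}

Fix a smooth function $\psi:\R^d\to\R$, supported in the unit ball, such that
\begin{equation}\label{psi}
\int_{\R^d}dz\,\psi(z)=0
\qquad\text{and}\qquad
S_1^\alpha\psi(0)=\int_{\R^d}dz\,p_1^\alpha(z)\psi(z)=1 .
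\end{equation}
Since $p_1^\alpha$ is continuous and has a strict maximum at $0$, we can take a
multiple of the difference of two smooth probability densities, one
concentrated near $0$ and one near another point of the open unit ball. For
$0<s<t$ and $y\in\R^d$ define
\[
h_s:=(t-s)^{1/\alpha},\qquad
\psi_{s,y}(x):=(t-s)^{-1/\kappa}\,\psi\Bigl(\frac{x-y}{h_s}\Bigr),\qquad
W(s,y):=\langle X_t,\psi_{s,y}\rangle .
\]
If $f$ is a density of $X_t$, a change of variables gives
\begin{equation}\label{Wf}
W(s,y)=h_s^{\,d-\alpha/\kappa}\int_{|z|\le1}dz\,\psi(z)\,f(y+h_sz).
\end{equation}
For open $U\subseteq\R^d$, let $D_U$ be the set of $(s,y)\in(0,t)\times\R^d$
such that $h_s\le1$ and the closed ball with center $y$ and radius $h_s$ lies
in $U$. The next result holds for all values of the parameters, and it will
give (b) as well as (c).

\begin{proposition}[Unboundedness of $W$]\label{P}
With probability one,
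\[
\sup_{D_U}|W|=\infty\qquad\text{for all open $U\subseteq\R^d$ with $X_t(U)>0$.}
\]
\end{proposition}

Before proving the proposition, we deduce (c) from it.

\begin{proof}[Proof of Theorem \ref{T}\textup{(c)}]
Since $\alpha/\kappa<2$, each of the conditions $d>1$ and $\alpha\le\kappa$
implies $d-\alpha/\kappa\ge0$. Then \eqref{Wf} gives
$\sup_{D_U}|W|\le\|\psi\|_{L^1}\|f\|_U$ for every density $f$ and every
nonempty open $U$. Now apply Proposition~\ref{P}.
\end{proof}

To prove the proposition, we compare $W$ with
\[
V(s,y):=e^{a(t-s)}\langle X_s,S^\alpha_{t-s}\psi_{s,y}\rangle ,
\]
which is $\F_s$-measurable. By the scaling property of the stable semigroup,
\begin{equation}\label{scaling}
S^\alpha_{t-s}\psi_{s,y}(x)
=(t-s)^{-1/\kappa}\,(S_1^\alpha\psi)\Bigl(\frac{x-y}{h_s}\Bigr).
\end{equation}
Both $\psi$ and $S_1^\alpha\psi$ are continuous and vanish at infinity. Hence
$\psi_{s,y}$ and $S^\alpha_{t-s}\psi_{s,y}$ depend continuously on
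$(s,y)\in(0,t)\times\R^d$ in the supremum norm. It follows that $W$ is
continuous, and that $V$ is continuous in $y$ and c\`adl\`ag in $s$. In
particular, the suprema of $|W|$ and $|V|$ over an open set equal their suprema
over its rational points.

\begin{lemma}[Unboundedness of $V$]\label{L.V}
Let $D:=(s_0,t)\times B$, where $s_0\in(0,t)$ and $B$ is an open ball. Then
$\sup_D|V|=\infty$ almost surely on $\{X_t(B)>0\}$.
\end{lemma}

\begin{proof}
Let $(s,y,r)$ be an atom of $N$ with $(s,y)\in D$. By \eqref{scaling} and
\eqref{psi},
\[
2\sup_D|V|\ \ge\ V(s,y)-V(s-,y)
=e^{a(t-s)}\,r\,S^\alpha_{t-s}\psi_{s,y}(y)
\ \ge\ e^{-|a|t}\,\frac{r}{(t-s)^{1/\kappa}} .
\]
The claim follows from Lemma~\ref{L.jumps}.
\end{proof}

\begin{lemma}[Distance between $W$ and $V$]\label{L.WV}
For each $s\in(0,t)$ and $y\in\R^d$,
\[
\E\bigl\{|W(s,y)-V(s,y)|\bigm|\F_s\bigr\}\le C|X_s|^{1/\kappa}
\qquad\text{a.s.}
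\]
\end{lemma}

\begin{proof}
As $\psi$ is smooth with compact support, $\psi=\int d\xi\,g(\xi)e_\xi$ for an
integrable function $g$. Thus $\psi_{s,y}=\int d\xi\,g_{s,y}(\xi)e_\xi$, where
\[
g_{s,y}(\xi):=(t-s)^{-1/\kappa}\,h_s^d\,g(h_s\xi)\,e^{-i\xi\cdot y},
\qquad
\|g_{s,y}\|_{L^1}=(t-s)^{-1/\kappa}\|g\|_{L^1}.
\]
By Fubini's theorem,
\[
W(s,y)-V(s,y)=\int_{\R^d}d\xi\,g_{s,y}(\xi)
\Bigl[\hat X_t(\xi)-e^{(a-|\xi|^\alpha)(t-s)}\hat X_s(\xi)\Bigr].
\]
Use the Markov property at time $s$, and Lemma~\ref{L.Fourier} with $\nu=X_s$
and $u=t-s$. For every $\xi$, the modulus of the bracket has conditional mean
at most $C|X_s|^{1/\kappa}(t-s)^{1/\kappa}$. On integrating against
$|g_{s,y}|$, the powers of $t-s$ cancel.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
First fix $D=(s_0,t)\times B$ as in Lemma~\ref{L.V}. For $L\ge1$ put
\[
G_L:=\Bigl\{\sup_D|W|\le L,\ \ \sup_{s\le t}|X_s|\le L\Bigr\}.
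\]
Take finitely many points $(s_1,y_1),\dots,(s_n,y_n)$ of $D$, numbered so that
$s_1\le\dots\le s_n$. Write $V_k$ and $W_k$ for the values of $V$ and $W$ at
$(s_k,y_k)$. The events
\[
A_k:=\bigl\{|V_k|>2L,\ \ |V_j|\le2L\text{ for all }j<k\bigr\}\in\F_{s_k},
\qquad 1\le k\le n,
\]
are disjoint. On $A_k\cap G_L$ we have $|W_k-V_k|\ge L$ and $|X_{s_k}|\le L$.
So Markov's inequality and Lemma~\ref{L.WV} give
\[
\Prob(A_k\cap G_L)
\le L^{-1}\,\E\bigl\{|W_k-V_k|;\ A_k,\ |X_{s_k}|\le L\bigr\}
\le CL^{1/\kappa-1}\,\Prob(A_k).
\]
Summing over $k$, we obtain
\[
\Prob\Bigl(\max_{k\le n}|V_k|>2L,\ G_L\Bigr)\le CL^{1/\kappa-1},
\]
with $C$ independent of the chosen points. Let the finite set increase to the
set of all rational points of $D$. By Lemma~\ref{L.V},
\[
\Prob\bigl(X_t(B)>0,\ G_L\bigr)
\le\Prob\Bigl(\sup_D|V|>2L,\ G_L\Bigr)\le CL^{1/\kappa-1}.
\]
Now let $L\uparrow\infty$. The right-hand side tends to zero because
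$\kappa>1$. The events $G_L$ increase to $\{\sup_D|W|<\infty\}$, because the
c\`adl\`ag function $s\mapsto|X_s|$ is bounded on $[0,t]$. Hence, almost
surely,
\begin{equation}\label{balls}
X_t(B)>0\quad\Longrightarrow\quad\sup_{(s_0,t)\times B}|W|=\infty .
\end{equation}

Outside a single null set, \eqref{balls} holds for all rational $s_0\in(0,t)$
and all balls $B$ with rational center and radius. An open set $U$ is the union
of those balls of this kind whose closure lies in $U$. If $X_t(U)>0$, then one
of them satisfies $X_t(B)>0$. For this ball, $(s_0,t)\times B\subseteq D_U$
once $s_0$ is close enough to $t$, and so $\sup_{D_U}|W|=\infty$.
\end{proof}

\section{Optimal local H\"older index: Proof of Theorem \ref{T}(b)}\label{S.b}

Let $d=1$ and $\alpha>\kappa$. We work on the event of probability one on which
$\tilde X_t$ exists and the conclusion of Proposition~\ref{P} holds. Let
$\eta\ge\etac$, let $U\subseteq\R$ be open and nonempty, and suppose that the
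supremum in (b) has a finite value $M$. Since $\psi$ has integral zero and
$1-\alpha/\kappa=-\etac$, formula \eqref{Wf} gives, for all $(s,y)\in D_U$,
\[
|W(s,y)|
=h_s^{-\etac}\,\Bigl|\int_{-1}^1dz\,\psi(z)
\bigl(\tilde X_t(y+h_sz)-\tilde X_t(y)\bigr)\Bigr|
\le M\|\psi\|_{L^1}\,h_s^{\eta-\etac}\le M\|\psi\|_{L^1}.
\]
By Proposition~\ref{P}, this forces $X_t(U)=0$. Part (b) follows, and
Theorem~\ref{T} is proved. \qed

\begin{thebibliography}{99}

\bibitem{AF20}
S.~Aziznejad and J.~Fageot (2020). Wavelet analysis of the Besov regularity of
L\'evy white noise. \emph{Electron. J. Probab.} \textbf{25}. arXiv:1801.09245.

\bibitem{CDH19}
C.~Chong, R.~C. Dalang and T.~Humeau (2019). Path properties of the solution to
the stochastic heat equation with L\'evy noise. \emph{Stoch. Partial Differ.
Equ. Anal. Comput.} \textbf{7} 123--168. arXiv:1711.07532.

\bibitem{D93}
D.~A. Dawson (1993). Measure-valued Markov processes. In \emph{\'Ecole d'\'Et\'e
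de Probabilit\'es de Saint-Flour XXI---1991}. Lecture Notes in Math.
\textbf{1541} 1--260. Springer, Berlin.

\bibitem{EKR91}
N.~El Karoui and S.~Roelly (1991). Propri\'et\'es de martingales, explosion et
repr\'esentation de L\'evy--Khintchine d'une classe de processus de branchement
\`a valeurs mesures. \emph{Stochastic Process. Appl.} \textbf{38} 239--266.

\bibitem{F88}
K.~Fleischmann (1988). Critical behavior of some measure-valued processes.
\emph{Math. Nachr.} \textbf{135} 131--147.

\bibitem{FMW10}
K.~Fleischmann, L.~Mytnik and V.~Wachtel (2010). Optimal local H\"older index
for density states of superprocesses with $(1+\beta)$-branching mechanism.
\emph{Ann. Probab.} \textbf{38} 1180--1220. arXiv:0805.3914.

\bibitem{FMW11}
K.~Fleischmann, L.~Mytnik and V.~Wachtel (2011). H\"older index at a given point
for density states of super-$\alpha$-stable motion of index $1+\beta$.
\emph{J. Theoret. Probab.} \textbf{24} 66--92. arXiv:0901.2315.

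\bibitem{JS03}
J.~Jacod and A.~N. Shiryaev (2003). \emph{Limit Theorems for Stochastic
Processes}, 2nd ed. Springer, Berlin.

\bibitem{LM05}
J.-F. Le Gall and L.~Mytnik (2005). Stochastic integral representation and
regularity of the density for the exit measure of super-Brownian motion.
\emph{Ann. Probab.} \textbf{33} 194--222.

\bibitem{M92}
Y.~Meyer (1992). \emph{Wavelets and Operators}. Cambridge Univ. Press,
Cambridge.

\bibitem{MP03}
L.~Mytnik and E.~Perkins (2003). Regularity and irregularity of
$(1+\beta)$-stable super-Brownian motion. \emph{Ann. Probab.} \textbf{31}
1413--1440.

\bibitem{MW15}
L.~Mytnik and V.~Wachtel (2015). Multifractal analysis of superprocesses with
stable branching in dimension one. \emph{Ann. Probab.} \textbf{43} 2763--2809.

\bibitem{MW16}
L.~Mytnik and V.~Wachtel (2016). \emph{Regularity and Irregularity of
Superprocesses with $(1+\beta)$-stable Branching Mechanism}. SpringerBriefs in
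Probability and Mathematical Statistics. Springer. Cited from arXiv:1508.02081.

\bibitem{W86}
J.~B. Walsh (1986). An introduction to stochastic partial differential
equations. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour
XIV---1984}. Lecture Notes in Math. \textbf{1180} 265--439. Springer, Berlin.

\bibitem{YZ17}
X.~Yang and X.~Zhou (2017). Pathwise uniqueness for an SPDE with H\"older
continuous coefficient driven by $\alpha$-stable noise. \emph{Electron. J.
Probab.} \textbf{22}. arXiv:1305.5624.

\end{thebibliography}

\end{document}
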